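\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\estr}{\langle\rangle}
\newcommand{\bstrings}{\omega^{<\omega}}
\newcommand{\dset}[2]{\{#1 : #2\}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[A DNC minimal degree below all order functions]{A DNC Function of Minimal Degree\\ Dominated by Every Order Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every oracle $X$, we construct a single function of minimal Turing degree that is diagonally noncomputable ($\DNC$) relative to $X$ and is dominated by all order functions. In the unrelativized case, the jumps of such functions are exactly the degrees $\ge \mathbf{0}''$. We also characterize the oracles relative to which there are arbitrarily slow-growing $\DNC$ functions computing no Kurtz random real, and show that these functions can always be taken to have minimal degree. Both results rest on a splitting lemma for bushy trees whose cost does not depend on the number of strings being split.
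\end{abstract}

\maketitle

\section{Introduction}

Bushy trees were introduced by Kumabe in order to build a diagonally noncomputable (or $\DNC$) function of minimal degree, which settled a problem of Sacks. The argument was published in simplified form by Kumabe and Lewis \cite{KL}. Khan and Miller \cite{KM} developed the method in two directions. Their Theorem~5.1, due to Khan, provides a function of minimal degree that is $\DNC$ relative to any given oracle $X$. Their Theorem~4.2 provides, below any given order function, a $\DNC$ function that computes no Kurtz random real.

Each of these theorems lacks a feature of the other. The first needs a very fast-growing bound, and Khan and Miller asked whether every order function would do \cite[Section~5.6]{KM}. The second does not hold for all oracles, since functions that are $\DNC$ relative to $\emptyset'$ have hyperimmune degree. Liu \cite{Liu19} lowered the bound in the first theorem, and has recently brought it down to $\epsilon n$ for any $\epsilon > 0$ \cite{Liu26}. The latter paper also produces a real of minimal degree and effective Hausdorff dimension~1. It lists the bound $n^{1-\epsilon}$, and the case of a general order function, as open.

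We strengthen both theorems. The question of Khan and Miller allows the $\DNC$ function to depend on the order function. Theorem~\ref{thm:main} shows that it need not: for every $X$, \emph{one} function of minimal degree is $\DNC$ relative to $X$ and is dominated by \emph{every} order function. Such a function must satisfy $f' \ge_T \emptyset''$. We show that for computable $X$ this is the only restriction on its jump (Corollary~\ref{cor:jumps}). We also show that the order functions cannot be relativized to any noncomputable $\Delta^0_2$ oracle (Theorem~\ref{thm:limit}). We do not obtain a classification of all the noncomputable bounds that are possible.

Theorem~\ref{thm:kurtz} says that hyperimmunity is the only obstacle to partially relativizing the theorem on Kurtz randomness. If there are arbitrarily slow-growing hyperimmune-free $\DNC$ functions relative to $X$, then there are ones that have minimal degree and compute no Kurtz random real. A c.e.\ set has this property exactly when it is strongly jump traceable (Theorem~\ref{thm:sjt}).

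There are two ingredients. The first is Lemma~\ref{lem:simultaneous}, which splits any finite number of strings from one another at the cost of a factor of $2$ in bushiness. The cost in \cite{KM} is exponential in the number of strings. Liu \cite[Lemmas~2.7 and~2.11]{Liu26} made it logarithmic by finding, at random, one partition of the outputs into two parts that serves all of the strings. We also use such a partition, but obtain it from the Borsuk--Ulam theorem, in the manner of necklace splitting and consensus halving \cite{AW, SS}.

The second ingredient lets us treat all order functions at once. We work in a computable tree whose branching increases along a path only as fast as information coded into that path permits. The branching may then stay bounded along other paths, so it is essential that the cost of splitting be constant. Partial splitting trees are handled as in Sacks's construction of a minimal degree below $\mathbf{0}'$ \cite{Sacks}. The model for coding into the jump of a minimal degree while controlling that jump is Cooper's jump inversion theorem \cite{Cooper}. Standard facts that we use without a reference can be found in \cite{DH, Soare}.

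\section{Definitions and combinatorial lemmas}

Write $J^X(n)$ for $\Phi^X_n(n)$. A function $f$ is $\DNC^X$ if $f(n) \ne J^X(n)$ whenever $J^X(n)$ converges. It belongs to $\DNC^X_h$ if, in addition, $f(n) < h(n)$ for all $n$. \emph{Order functions} are computable, nondecreasing and unbounded, with all values at least $2$. We say that $h$ \emph{dominates} $f$ if $f(n) < h(n)$ for almost all $n$.

A \emph{tree above} $\sigma \in \bstrings$ is a set $T$ of extensions of $\sigma$ that contains $\sigma$ and every string between $\sigma$ and a member of $T$. It is \emph{nontrivial} if $T \ne \{\sigma\}$. A \emph{successor} of a string is an immediate extension, a \emph{leaf} of $T$ is a member with no successor in $T$, and $[T]$ is the set of infinite paths through $T$.

We measure bushiness in multiples of a fixed computable function $q : \omega \to \omega \setminus \{0\}$, the \emph{scale}. Section~\ref{sec:main} uses $q \equiv 1$, which gives the usual notions. Other scales are needed only in Section~\ref{sec:kurtz}.

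\begin{definition}
Let $c \ge 1$. A tree is \emph{$c$-bushy} if each non-leaf $\rho$ has at least $c\,q(|\rho|)$ successors in it, and \emph{exactly $c$-bushy} if equality always holds. A set $B$ is \emph{$c$-big above $\sigma$} if it contains all the leaves of some finite $c$-bushy tree above $\sigma$. Otherwise it is \emph{$c$-small above $\sigma$}. Let $\cl_c(B)$ be the set of strings above which $B$ is $c$-big, and call $B$ \emph{$c$-closed} if $\cl_c(B) = B$.
\end{definition}

Note that $B \subseteq \cl_c(B)$, that $\cl_c(B)$ can be enumerated from an enumeration of $B$, and that a $c$-closed set is $d$-closed for all $d \ge c$. We use the following familiar facts (see \cite[Section~2]{KM}) without further mention.

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be sets of strings.
\begin{enumerate}
\item If $A \cup B$ is $(c+d)$-big above $\sigma$, then $A$ is $c$-big or $B$ is $d$-big above $\sigma$.
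\item If $\cl_c(B)$ is $c$-big above $\sigma$, then so is $B$. Thus $\cl_c(B)$ is $c$-closed.
\item If $B$ is $b$-closed, then in any $2b$-bushy tree, each non-leaf outside $B$ has at least two successors outside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), induction from the leaves of a witnessing tree shows that each of its nodes is in $\cl_c(A) \cup \cl_d(B)$. For (2), concatenate the witnessing trees. For (3), a string $\rho \notin B$ has fewer than $b\,q(|\rho|)$ successors in $B$.
\end{proof}

A \emph{functional} is a computable monotone map $\rho \mapsto \Gamma^\rho$ from $\bstrings$ to $2^{<\omega}$. We let $\Gamma^f = \bigcup_n \Gamma^{f \res n}$. Define $\Gamma_e^\rho = 1^{v_0}0\cdots 1^{v_{m-1}}0$, where $m \le |\rho|$ is greatest such that for each $i < m$, $\Phi_e^\rho(i)$ converges within $|\rho|$ steps, and $v_i$ is its value. Then $\Gamma_e^f$ is infinite if and only if $\Phi_e^f$ is total, in which case the two have the same degree.

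Fix a functional $\Gamma$. Two sets of strings \emph{split} if $\Gamma^\nu$ and $\Gamma^{\nu'}$ are incomparable whenever $\nu$ is in the first and $\nu'$ is in the second. A \emph{$c$-big splitting above $\rho$ in $G$} is a pair of subsets of $G$ that split and are both $c$-big above $\rho$.

\begin{lemma}[Simultaneous splitting property]\label{lem:simultaneous}
Suppose that above every $\rho \in G$ there is a $2c$-big splitting in $G$, and let $U \subseteq G$ be finite. Then there are finite nontrivial $c$-bushy trees $A_u$ above $u$, for $u \in U$, whose sets of leaves are contained in $G$ and split pairwise.
\end{lemma}
\begin{proof}
Let $I_\nu \subseteq [0,1]$ be the closed interval with address $\Gamma^\nu$ in the construction of the middle-thirds Cantor set. These intervals shrink as $\nu$ is extended, and $I_\nu \cap I_{\nu'} = \emptyset$ exactly when $\Gamma^\nu$ and $\Gamma^{\nu'}$ are incomparable. For $O \subseteq [0,1]$, let $G[O] = \dset{\nu \in G}{I_\nu \subseteq O}$.

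\begin{claim}\label{clm:points}
If $F$ is finite, then $G[\,[0,1] \setminus F\,]$ is $2c$-big above every $\rho \in G$.
\end{claim}
\begin{proof}
A point cannot belong to intervals from both sides of a splitting. So the claim holds when $F$ is a singleton. In general, avoid the points of $F$ one after another and concatenate the resulting trees.
\end{proof}

\begin{claim}\label{clm:halving}
For each finite nonempty $V \subseteq G$, there are disjoint $O_0, O_1 \subseteq [0,1]$ such that $G[O_0]$ and $G[O_1]$ are both $c$-big above every $v \in V$.
\end{claim}
\begin{proof}
Let $m = |V|$. For $z = (z_0, \dots, z_m)$ on the unit sphere $\mathbb{S}^m$, put $t_i = \sum_{j<i} z_j^2$ for $i \le m+1$, and let
\[ O(z) = \bigcup \dset{(t_i, t_{i+1})}{z_i > 0}. \]
The sets $O(z)$ and $O(-z)$ are disjoint, and any subinterval of $[0,1]$ that misses all the $t_i$ is contained in one of them. By Claim~\ref{clm:points}, for each $v \in V$, one of $G[O(z)]$ and $G[O(-z)]$ is $c$-big above $v$. In other words,
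\[ Z_v = \dset{z \in \mathbb{S}^m}{G[O(z)] \text{ is $c$-small above } v} \]
contains no antipodal pair. Moreover, $Z_v$ is closed. Indeed, bigness is witnessed by finitely many compact intervals, each inside some $(t_i, t_{i+1})$ with $z_i > 0$, and this persists under small changes in $z$.

Let $d_v(z)$ be the distance from $z$ to $Z_v$, or $1$ if $Z_v$ is empty. The Borsuk--Ulam theorem states that every continuous map $\mathbb{S}^m \to \mathbb{R}^m$ agrees on some antipodal pair. So there is a $z$ with $d_v(z) = d_v(-z)$ for all $v \in V$. These two numbers cannot both vanish, so neither does. Take $O_0 = O(z)$ and $O_1 = O(-z)$.
\end{proof}

To begin with, let $A_u$ be a tree witnessing the bigness of one side of a splitting above $u$ in $G$. It is nontrivial, since $u$ does not split with its own extensions. Now treat the pairs of distinct $u, u' \in U$ in turn. Apply Claim~\ref{clm:halving} to the set of current leaves of $A_u$ and $A_{u'}$. Extend every leaf of $A_u$ by a $c$-bushy tree with leaves in $G[O_0]$, and every leaf of $A_{u'}$ by one with leaves in $G[O_1]$. The trees remain $c$-bushy, this pair now splits, and the pairs treated earlier still do.
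\end{proof}

The absence of splittings is handled much as in \cite{KL, KM}.

\begin{lemma}\label{lem:nosplit}
Let $T$ be a c.e.\ tree, and suppose that there is no $m$-big splitting above $\rho \in T$ in $T$. Then there is a c.e.\ set $D$ of extensions of $\rho$, $3m$-small above $\rho$, such that $\Gamma^f$ is finite or computable for every $f \in [T]$ that extends $\rho$ and has no initial segment in $D$. An index for $D$ can be found uniformly using $\emptyset''$.
\end{lemma}
\begin{proof}
For $\mu \in 2^{<\omega}$, let $V_\mu$ be the set of $\nu \succeq \rho$ in $T$ with $\Gamma^\nu \succeq \mu$. Let $W_\mu$ be the set of $\nu \succeq \rho$ in $T$ with $\Gamma^\nu$ incomparable with $\mu$. Call $\mu$ \emph{heavy} if $V_\mu$ is $m$-big above $\rho$. The heavy strings form a nonempty c.e.\ set closed under initial segments. By hypothesis, they are pairwise comparable, and $W_\mu$ is $m$-small above $\rho$ when $\mu$ is heavy.

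If there is a longest heavy string $\mu$, let $D = W_\mu \cup V_{\mu 0} \cup V_{\mu 1}$. Avoiding $D$ ensures that $\Gamma^f \preceq \mu$. Otherwise, the union of the heavy strings is a computable real $Y$. Let $D = \bigcup_{\mu \prec Y} W_\mu$, which is $m$-small above $\rho$ because it is an increasing union of such sets. Avoiding $D$ ensures that $\Gamma^f \preceq Y$. The oracle $\emptyset''$ can decide which case holds and, in the first, find $\mu$.
\end{proof}

\section{Splitting subtrees}

\begin{definition}
A \emph{partial tree} is a c.e.\ tree $T$ together with the following data:
\begin{itemize}
\item a partial computable \emph{width} $w_T : T \to \omega \setminus \{0\}$, defined on all of $T$ and nondecreasing under extension, such that each non-leaf $\rho$ has exactly $w_T(\rho)\,q(|\rho|)$ successors in $T$;
\item uniformly c.e.\ sets $P^i_T \subseteq T$, for $i \in \omega$.
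\end{itemize}
\end{definition}

The successors of a non-leaf can be listed effectively, and $\emptyset'$ can recognize the leaves. The sets $P^i_T$ serve only to control the jump. A string in $P^i_T$ should be thought of as promising that $J^f(i)$ will converge.

Let $\alpha(c) = (4c)^{c+1}$. For $w \ge 22\alpha(2)$, let $\lambda(w)$ be the greatest $c$ with $22\alpha(c) \le w$. Suppose that $\Gamma$ is a functional and $\sigma$ is a non-leaf of a partial tree $T$ with $w_T(\sigma) \ge 22\alpha(2)$. We build, uniformly in these data, a partial tree $S = \Sp(T, \sigma, \Gamma) \subseteq T$ above $\sigma$.

Some nodes of $S$ are \emph{marked}. When $\tau$ is marked, it receives a width $w_S(\tau)$ and a \emph{first candidate} $A_\tau$, which is a finite nontrivial $\alpha(w_S(\tau))$-bushy subtree of $T$ above $\tau$. We start by marking $\sigma$, with width $\lambda(w_T(\sigma))$. Its first candidate consists of $\sigma$ and its successors in $T$.

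At a marked node $\tau$, let $c = w_S(\tau)$ and $c^+ = \lambda(w_T(\tau))$. We keep a number $a$ and an $a$-bushy \emph{candidate} $A$, initially $\alpha(c)$ and $A_\tau$. We run the following searches in parallel.
\begin{enumerate}
\item[(i)] Look for an $i < c$ not yet \emph{promised at $\tau$} and a finite $a/(4c)$-bushy tree $A'$ above $\tau$, each of whose leaves lies in $P^i_T$ and extends a leaf of $A$. On finding them, declare $i$ promised at $\tau$, replace $A$ by $A'$ and $a$ by $a/(4c)$, and restart both searches.
\item[(ii)] Look for an exactly $c$-bushy subtree $E$ of $A$ above $\tau$ whose leaves are leaves of $A$, and for finite nontrivial $\alpha(c^+)$-bushy trees $A_u \subseteq T$ above the leaves $u$ of $E$, whose sets of leaves split pairwise. On finding them, stop both searches and add $E$ to $S$. We call $E$ the \emph{block} at $\tau$. Its non-leaves get width $c$. Each of its leaves $u$ is marked, with width $c^+$ and first candidate $A_u$.
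\end{enumerate}
Let $P^i_S$ consist of $P^i_T \cap S$ and the marked nodes at which $i$ is promised.

Search (i) succeeds at most $c$ times, so $a$ is always a positive multiple of $4c$. Every leaf of a candidate extends a leaf of each earlier one, so candidates and blocks are nontrivial. Since $c = \lambda(w_T(\tau'))$ for some $\tau' \preceq \tau$, we have $2 \le c \le c^+$. Thus $S$ is a partial tree. Its leaves are the marked nodes at which search (ii) never succeeds.

\begin{lemma}\label{lem:paths}
If $f \in [S]$, then $\Gamma^f$ is infinite and computes $f$. If $w_T$ tends to infinity along $f$, then so does $w_S$.
\end{lemma}
\begin{proof}
Let $\tau_0 \prec \tau_1 \prec \cdots$ be the marked initial segments of $f$. Then $\tau_{n+2}$ extends a leaf of $A_{\tau_{n+1}}$. Hence $\tau_{n+1}$ is the unique leaf $u$ of the block at $\tau_n$ such that $\Gamma^\nu \preceq \Gamma^f$ for some leaf $\nu$ of $A_u$. This lets $\Gamma^f$ find $\tau_{n+1}$ from $\tau_n$. The block has at least two leaves, so this $\Gamma^\nu$ is incomparable with some extension of $\Gamma^{\tau_n}$. It therefore extends $\Gamma^{\tau_n}$ properly, and so $\Gamma^f$ is infinite. Finally, $w_S(\tau_{n+1}) = \lambda(w_T(\tau_n))$.
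\end{proof}

We make no attempt to keep the set of leaves of $S$ small. Instead, we show that from any leaf there is a bushy way to return to $T$ that disposes of $\Gamma$.

\begin{lemma}\label{lem:exit}
Let $\tau$ be a leaf of $S$ and let $b' = \floor{w_T(\tau)/2}$. Then $w_S(\tau) \le b'$. There is a finite $w_S(\tau)$-bushy subtree of $T$ above $\tau$, called the \emph{exit} at $\tau$, and for each of its leaves $\rho$ a c.e.\ set $D_\rho$ of extensions of $\rho$, such that:
\begin{enumerate}
\item $\rho$ extends a leaf of every candidate used at $\tau$;
\item if $f \in [T]$ extends $\rho$ and has no initial segment in $D_\rho$, then $\Gamma^f$ is finite or computable;
\item if $i < w_S(\tau)$ and $\tau \notin P^i_S$, then every extension of $\rho$ in $P^i_T$ is in $D_\rho$;
\item if $B$ is $w_S(\tau)$-small above $\rho$, then $B \cup D_\rho$ is $b'$-small above $\rho$.
\end{enumerate}
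The exit can be found uniformly using $\emptyset'$, and indices for the $D_\rho$ using $\emptyset''$.
\end{lemma}
\begin{proof}
Let $c$ and $c^+$ be as above, let $A$ and $a$ have their final values at $\tau$, and put $a^+ = \alpha(c^+)$. Then $4c \le a \le a^+$ and $11a^+ \le b'$. In particular, $c \le b'$.

Let $N$ be the set of nodes of $T$ above which there is no $3a^+$-big splitting in $T$, and let $G = T \setminus \cl_{a^+}(N)$. Above any member of $G$ there is a $3a^+$-big splitting in $T$, while $\cl_{a^+}(N)$ is $a^+$-small. Removing this set from both sides leaves a $2a^+$-big splitting in $G$. If the leaves of $A$ that lie in $G$ were $c$-big above $\tau$, then search (ii) would succeed by Lemma~\ref{lem:simultaneous}. So the leaves of $A$ that lie in $\cl_{a^+}(N)$ are $(a-c)$-big above $\tau$. By concatenation, so is
\[ N_A = \dset{\rho \in N}{\rho \text{ extends a leaf of } A}. \]

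Let $R$ be the set of strings that extend a leaf of $A$ and lie in $P^i_T$ for some $i < c$ that is never promised at $\tau$. Search (i) does not succeed again, so $R$ is a union of at most $c$ sets that are $a/(4c)$-small above $\tau$. Hence $R$ and $\cl_{a/4}(R)$ are $a/4$-small above $\tau$. Since $a - c - a/4 \ge c$, the set $N_A \setminus \cl_{a/4}(R)$ is $c$-big above $\tau$. The exit is the first tree witnessing this. It can be found using $\emptyset'$, which can determine $A$, $a$ and the promises made at $\tau$, and can then decide membership in this set.

For a leaf $\rho$ of the exit, let $D$ be given by Lemma~\ref{lem:nosplit} with $m = 3a^+$. Let $D_\rho$ consist of $D$ and the extensions of $\rho$ in $R$. Properties (1)--(3) are immediate, and (4) holds because $c + 9a^+ + a/4 \le 11a^+ \le b'$.
\end{proof}

\section{A $\DNC^X$ function of minimal degree below all order functions}\label{sec:main}

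\begin{theorem}\label{thm:main}
For every oracle $X$, there is a $\DNC^X$ function $f$ of minimal degree that is dominated by every order function. Moreover, if $C \ge_T \emptyset''$ computes a $\{0,1\}$-valued $\DNC^X$ function, then $f$ can be chosen so that $f' \equiv_T f \oplus \emptyset' \equiv_T C$.
\end{theorem}

The oracle $X$ plays no part in the main construction, which produces the following tree.

\begin{theorem}\label{thm:tree}
For every $C \ge_T \emptyset''$, there is a $C$-computable, computably bounded tree $Q$ above $\estr$ in which every node has at least two successors, and such that every $f \in [Q]$ has minimal degree, is dominated by every order function, and satisfies $C \le_T f \oplus \emptyset' \equiv_T f'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:tree}]
Let $C$ be as in the statement; $X' \oplus \emptyset''$ is one such oracle. Given $\sigma \in Q$, it can find two successors $\sigma v$ and $\sigma v'$ in $Q$. Using a $\{0,1\}$-valued $\DNC^X$ function, it can then select one of $v$ and $v'$ that is not $J^X(|\sigma|)$. So $C$ computes a $\DNC^X$ path $f$ through $Q$, and $f \oplus \emptyset' \le_T C \le_T f \oplus \emptyset'$.
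\end{proof}

We turn to Theorem~\ref{thm:tree}. The scale is $q \equiv 1$. Define $Z \equiv_T C$ by letting $Z(2j+1) = C(j)$, and $Z(2j) = 1$ if and only if $\varphi_j$ is total.

\subsection{Runs}

Let $k : \bstrings \to \omega$ be computable and nondecreasing under extension, with $k(\estr) = 2$. We will choose $k$ in the next subsection. Let
\[ T_0 = \dset{\rho}{\rho(n) < k(\rho \res n) \text{ for all } n < |\rho|}. \]
This is a partial tree without leaves, with width $k$ and with $P^i_{T_0}$ the set of $\rho \in T_0$ such that $\Phi_i^\rho(i)$ converges within $|\rho|$ steps.

A \emph{run} is an infinite sequence of rounds. Between rounds we have a string $\sigma$, numbers $b$ and $r$, and a list $T_0 \supseteq \dots \supseteq T_n$ of partial trees, such that
\begin{equation}\label{eq:inv}
\sigma \in T_n, \qquad w_{T_n}(\sigma) \ge 2b, \qquad r < b.
\end{equation}
Each entry $T_{e+1}$ is either \emph{active}, in which case it has the form $\Sp(T_e, \sigma', \Gamma_e)$, or \emph{retired}, in which case it equals $T_e$. Initially, $\sigma = \estr$, $b = 1$ and $r = n = 0$. To \emph{move through} a finite tree above $\sigma$ is to replace $\sigma$ by any one of its leaves. There are three kinds of round.

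\smallskip
\emph{Case 1: $\sigma$ is a leaf of $T_n$.} Since $T_0$ has no leaves, some entry is active. Let $T_{e+1}$ be the last one, so that $T_n = T_{e+1}$. Let $b' = \floor{w_{T_e}(\sigma)/2}$. Move through the exit at $\sigma$, and then replace $b$ by $b'$. Delete the entries after $T_{e+1}$, and retire $T_{e+1}$ by replacing it with $T_e$.

\smallskip
\emph{Case 2: $\sigma$ is not a leaf of $T_n$, and $w_{T_n}(\sigma) < 22\alpha(6b)$.} Move to any successor of $\sigma$ in $T_n$.

\smallskip
\emph{Case 3: otherwise.} Carry out the following steps in order.
\begin{enumerate}
\item[(a)] Move to any successor of $\sigma$ in $T_n$. We say that \emph{bit $r$} of the run is $0$ if this successor is among the $2b$ leftmost, and is $1$ if not.
\item[(b)] If $P^r_{T_n}$ is $2b$-big above $\sigma$, move through the first tree found to witness this, and \emph{accept} $r$. If not, \emph{reject} $r$.
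\item[(c)] Replace $b$ by $3b$ and $r$ by $r+1$. If $\sigma$ is not a leaf of $T_n$, append the active entry $T_{n+1} = \Sp(T_n, \sigma, \Gamma_n)$.
\end{enumerate}

Each round preserves \eqref{eq:inv}. In Case~1, this is because $b \le b'$ by Lemma~\ref{lem:exit} and widths are nondecreasing. In Case~3, the width of a new entry is at least six times the old value of $b$. Each round also lengthens $\sigma$, so the values of $\sigma$ converge to a path $f \in [T_0]$, the \emph{result} of the run.

All the choices in a run can be read off from $f$, and everything else is computable in $\emptyset'$. So $f \oplus \emptyset'$ computes the run, uniformly in an index $x$ for $k$. Let $\Delta_x$ be the oracle program that carries out this simulation and, on input $r$, outputs bit $r$ if it is ever produced. The program $\Delta_x$ is obtained effectively from $x$. It can be run for any $x$ and with any oracle, although its behavior may then be meaningless.

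\subsection{Choosing $k$}

We use the method of true stages (see \cite{Soare}). Let $\kappa_0, \kappa_1, \dots$ be a computable enumeration of $\emptyset'$ without repetitions, and let $K_s = \{\kappa_0, \dots, \kappa_s\}$. There are infinitely many \emph{true} stages $s$, meaning that $K_s$ and $\emptyset'$ agree below $\kappa_s$.

Fix $x$. Say that $j$ is \emph{announced} at a string $\rho$ of length $s$ if $\Delta_x^{\rho \oplus K_s}(2j)$ outputs $1$ within $s$ steps, consulting $\rho$ only below $s$ and $K_s$ only below $\kappa_s$. Let $k_x(\estr) = 2$. If $|\rho| = s > 0$ and $m = k_x(\rho \res (s-1))$, let $k_x(\rho) = m+1$ provided that
\begin{center}
for each $j \le m$ announced at $\rho$, $\varphi_j(m)$ converges within $s$ steps to a value $\le s$.
\end{center}
Otherwise, let $k_x(\rho) = m$. All the simulations here are time-bounded, so $k_x$ is total and computable uniformly in $x$. By the recursion theorem, fix an $x$ that is an index for $k_x$, and let $k = k_x$ and $\Delta = \Delta_x$. Note that $k(\rho) \le |\rho| + 2$.

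\begin{claim}\label{clm:growth}
Let $f$ be the result of a run in which every bit that is produced agrees with $Z$. Then $k(f \res s) \to \infty$. If all the bits are produced, then $f$ is dominated by every order function.
\end{claim}
\begin{proof}
Suppose that $k(f \res s) = m$ for all large $s$. If $s$ is a true stage and $j$ is announced at $f \res s$, then $\Delta^{f \oplus \emptyset'}(2j) = 1$, so $\varphi_j$ is total. Only finitely many $j$ are at most $m$. So at a large enough true stage, $k$ increases to $m+1$, which is a contradiction.

Now suppose that all the bits are produced, and let $h$ be an order function. Choose $j$ so that $\varphi_j(m)$ is the least $n$ with $h(n) > m$. Then $\Delta^{f \oplus \emptyset'}(2j) = 1$. Since $\kappa_s \to \infty$, there is an $s_0$, depending only on this computation, such that $j$ is announced at $f \res s$ for all $s \ge s_0$. We claim that for all $s$,
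\begin{equation}\label{eq:bound}
f(s) < k(f \res s) \le \max\{h(s),\, j + s_0 + 2\}.
\end{equation}
Suppose that $k(f \res s) = m+1 > j + s_0 + 2$, and let $t \le s$ be least with $k(f \res t) = m+1$. Then $t \ge s_0$ and $j \le m$, so $\varphi_j(m) \le t \le s$. Hence $h(s) \ge m+1$.
\end{proof}

\subsection{The bad sets}

Alongside a run, we keep a c.e.\ \emph{bad set} $B$. It is initially empty, and it grows in two situations.
\begin{itemize}
\item In Case~1, after the move to a leaf $\rho$ of the exit, $B$ becomes $\cl_{b'}(B \cup D_\rho)$.
\item In step (b) of Case~3, if $r$ is rejected, $B$ becomes $\cl_{3b}(B \cup P^r_{T_n})$.
\end{itemize}
A run is \emph{good} if every bit produced agrees with $Z$, and no move passes through or ends at a string that is in $B$ when the move is made. Note that the program $\Delta$ needs no access to $B$.

Between the rounds of a good run, $B$ is $b$-closed and $\sigma \notin B$. The first kind of update preserves this by Lemma~\ref{lem:exit}(4). The second preserves it because $B$ is $b$-small and $P^r_{T_n}$ is $2b$-small above $\sigma$, and $b$ is then tripled.

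Every move is through a finite $2b$-bushy tree. This remains true in step (a) when the bit is prescribed. By Lemma~\ref{lem:basic}(3), then, at each string that a good run reaches, it can continue to at least two successors.

Let $Q \subseteq T_0$ be the tree of initial segments of results of good runs. Each node of $Q$ has at least two successors, and the paths through $Q$ are exactly the results of good runs. As $\emptyset''$ can keep track of $B$, we have $Q \le_T C$.

\subsection{Verification}

Fix a good run with result $f$.

\begin{claim}\label{clm:settle}
For each $e$, position $e$ of the list is eventually occupied by an entry $T_e$ that is never again changed or deleted. For this entry, $f \in [T_e]$ and $w_{T_e}$ tends to infinity along $f$.
\end{claim}
\begin{proof}
For $e = 0$, this follows from Claim~\ref{clm:growth}. Assume it for $e$. When $T_e$ takes its final value, it is the last entry of the list. As long as it remains last, Case~1 cannot occur, since $f \in [T_e]$. Case~2 leaves $b$ unchanged and the width tends to infinity, so Case~3 eventually occurs. It appends an entry $T_{e+1}$, again because $f \in [T_e]$.

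This entry could be deleted only by retiring an earlier one, which no longer happens. So it changes at most once more, by being retired. Its final value contains all later values of $\sigma$, so $f$ is a path through it. The statement about width follows from the inductive hypothesis and Lemma~\ref{lem:paths}.
\end{proof}

In particular, Case~3 occurs infinitely often, so every bit is produced. Therefore $C \equiv_T Z \le_T f \oplus \emptyset'$, and by Claim~\ref{clm:growth}, $f$ is dominated by every order function.

\begin{claim}
The function $f$ has minimal degree.
\end{claim}
\begin{proof}
It is not computable, since $f \oplus \emptyset' \ge_T \emptyset''$. Consider the final entries $T_e$ and $T_{e+1}$. If $T_{e+1}$ is active, then $\Gamma_e^f \ge_T f$ by Lemma~\ref{lem:paths}. Otherwise, when it was retired, the run moved to a leaf $\rho$ of an exit and added $D_\rho$ to $B$. Thus $f \in [T_e]$ extends $\rho$ and has no initial segment in $D_\rho$. By Lemma~\ref{lem:exit}(2), $\Gamma_e^f$ is finite or computable.
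\end{proof}

\begin{claim}
If $i$ is accepted, then $J^f(i)$ converges.
\end{claim}
\begin{proof}
For some tree $S$ that occurs in the run, $f$ has an initial segment in $P^i_S$. The tree $S$ arises from $T_0$ by finitely many applications of $\Sp$ during the run. So it suffices to show that if $S = \Sp(T, \sigma', \Gamma)$ occurs in the run and $\tau \prec f$ is in $P^i_S$, then $f$ has an initial segment in $P^i_T$.

We may assume that $i$ is promised at $\tau$, so some candidate at $\tau$ has all its leaves in $P^i_T$. Every leaf of the block or exit at $\tau$ extends a leaf of that candidate. It remains to see that $f$ passes through such a leaf. If $S$ stays active forever, then $f \in [S]$ and $f$ passes through a leaf of the block at $\tau$. Otherwise $S$ is retired, since active entries are never deleted. This happens at a leaf $\tau'$ of $S$ with $\tau \preceq \tau' \prec f$. If $\tau \prec \tau'$, then $\tau'$ extends a leaf of the block at $\tau$. If $\tau = \tau'$, then the run moves through the exit at $\tau$.
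\end{proof}

\begin{claim}
If $i$ is rejected, then $J^f(i)$ diverges.
\end{claim}
\begin{proof}
We show that at the end of the round in which $i$ is rejected, and of every later round,
\begin{equation}\label{eq:reject}
\text{every extension of $\sigma$ in $P^i_{T_n}$ belongs to $B$.}
\end{equation}
This holds immediately after the rejection, and only a change in the last entry can threaten it.

Suppose that $S = \Sp(T, \sigma, \Gamma)$ is appended, and that $\tau \in P^i_S \setminus P^i_T$. Some candidate at $\tau$ has its leaves in $P^i_T$, hence in $B$. It is $w_S(\tau)$-bushy, $w_S(\tau) \ge b$, and $B$ is $b$-closed. So $\tau \in B$.

Suppose instead that $S = \Sp(T, \sigma', \Gamma)$ is retired at its leaf $\tau$, so that $T$ becomes the last entry. At the start of this round, $\tau \notin B$, so $\tau \notin P^i_S$ by \eqref{eq:reject}. Also $i < r < b \le w_S(\tau)$. By Lemma~\ref{lem:exit}(3), the update of $B$ restores \eqref{eq:reject}.

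Now $P^i_{T_0} \cap T_n \subseteq P^i_{T_n}$ and $\sigma \in T_n \setminus B$. So arbitrarily long initial segments of $f$ lie outside $P^i_{T_0}$.
\end{proof}

Every $i$ is accepted or rejected, and $f \oplus \emptyset'$ can tell which. Hence $f' \equiv_T f \oplus \emptyset'$, and Theorem~\ref{thm:tree} is proved.

\subsection{Consequences and a question}

Replacing finitely many values of the function in Theorem~\ref{thm:main} by suitable bits, we obtain a positive answer to the question of Khan and Miller.

\begin{corollary}
For every $X$, there is a minimal degree that contains a member of $\DNC^X_h$ for every order function $h$.
\end{corollary}

There is also a bound below all order functions that does not depend on $X$.

\begin{corollary}\label{cor:uniform}
There is a nondecreasing $h^* \le_T \emptyset''$, dominated by every order function, such that for every $X$, some member of $\DNC^X_{h^*}$ has minimal degree.
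\end{corollary}
\begin{proof}
Take $C = \emptyset''$, and let $h^*(s)$ be the largest value of $k$ on the strings of length $s$ in $Q$. Every path through $Q$ is bounded by $h^*$, and for each $X$ some path is $\DNC^X$. For fixed $j$, compactness shows that only finitely many computations $\Delta^{f \oplus \emptyset'}(2j)$ arise for $f \in [Q]$. So $s_0$ in \eqref{eq:bound} can be chosen independently of $f$. Applying \eqref{eq:bound} to $\max\{2, h-1\}$ shows that any order function $h$ dominates $h^*$.
\end{proof}

For the converse direction, suppose that $f$ is a $\DNC$ function of minimal degree. Bounded $\DNC$ functions have PA degree \cite{Jockusch}, and PA degrees are not minimal, so $f$ is unbounded. Let $d_f(m)$ be the least $n$ with $f(n) \ge m+2$. Given a nondecreasing $g$ with $g(m) > m$, let
\[ h_g(n) = 2 + |\dset{m}{g(m) \le n}|. \]
This is an order function relative to $g$. If it dominates $f$, then for almost all $m$ we have $h_g(d_f(m)) \ge m+3$, and hence $d_f(m) \ge g(m)$.

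\begin{corollary}\label{cor:jumps}
A degree is the jump of a $\DNC$ function of minimal degree that is dominated by every order function if and only if it is $\ge \mathbf{0}''$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main} with $X = \emptyset$. For the other, $d_f$ dominates every computable function, so $f' \ge_T \emptyset''$ by Martin's domination theorem.
\end{proof}

\begin{theorem}\label{thm:limit}
If $Y \le_T \emptyset'$ is not computable, then some nondecreasing unbounded $h \le_T Y$ dominates no $\DNC$ function of minimal degree.
\end{theorem}
\begin{proof}
Fix a computable approximation to $Y$, and let $g(m)$ be the least $s > m$ with $Y_s \res m = Y \res m$. Then $g \le_T Y$ is nondecreasing, and any function that is almost everywhere at least $g$ computes $Y$ \cite{MM}. If $h_g$ dominated a $\DNC$ function $f$ of minimal degree, then $f$ would compute $Y$, and so $f \equiv_T Y \le_T \emptyset'$. But every $\DNC$ function below $\emptyset'$ computes a noncomputable c.e.\ set \cite{Kucera}, and no c.e.\ degree is minimal.
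\end{proof}

Corollary~\ref{cor:uniform} and Theorem~\ref{thm:limit} do not decide the matter for every noncomputable bound.

\begin{question}
For which nondecreasing functions $h$ does $\DNC^X_h$ have a member of minimal degree for every $X$? Can the function $h^*$ of Corollary~\ref{cor:uniform} be $\Delta^0_2$?
\end{question}

\section{$\DNC^X$ functions that compute no Kurtz random real}\label{sec:kurtz}

A real is \emph{Kurtz random} if it lies in no $\Pi^0_1$ class of measure zero. An oracle is \emph{hyperimmune-free} if every function it computes has a computable bound.

\begin{theorem}\label{thm:kurtz}
The following are equivalent for an oracle $X$.
\begin{enumerate}
\item For every order function $h$, some $f \in \DNC^X_h$ is hyperimmune-free.
\item For every order function $h$, some $f \in \DNC^X_h$ computes no Kurtz random real.
\item For every order function $h$, some $f \in \DNC^X_h$ has minimal degree and computes no Kurtz random real.
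\end{enumerate}
\end{theorem}

By the relativized hyperimmune-free basis theorem, (1) holds whenever $X$ is hyperimmune-free. Statement (2) for computable $X$ is \cite[Theorem~4.2]{KM}.

Clearly (3) implies (2). Also (2) implies (1), because there is a Kurtz random real in each hyperimmune degree \cite{Kurtz}. We assume (1), fix an order function $h$, and prove (3) for $h$. The scale is now $q(n) = \floor{\sqrt{h(n)}}$. Fix $n_0$ with $q(n_0) \ge 2$.

\subsection{Replacing $X$ by a hyperimmune-free oracle}

If $p$ is an order function and $I_0, I_1, \dots$ is a computable sequence of canonically given finite sets, then
\begin{equation}\label{eq:slow}
m \mapsto p\bigl(\min\dset{n}{m \le \max(I_n \cup \{n\})}\bigr)
\end{equation}
is an order function that is at most $p(n)$ on $I_n$.

\begin{claim}\label{clm:trace}
Some hyperimmune-free $Y$ computes a sequence of sets $F_n \subseteq [0, h(n))$, for $n \ge n_0$, such that $|F_n| < q(n)$, and $J^X(n) \in F_n$ whenever $J^X(n)$ converges to a value below $h(n)$.
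\end{claim}
\begin{proof}
For $F \subseteq [0, h(n))$, compute an index $m(n,F)$ such that $J^X(m(n,F))$ is the number of elements of $F$ below $J^X(n)$, if the latter converges. By \eqref{eq:slow} and (1), there is a hyperimmune-free $\DNC^X$ function $Y$ with $Y(m(n,F)) < q(n)$ for all $n \ge n_0$ and all $F$. Start with $F = [0,h(n))$. While $|F| \ge q(n)$, delete the element of $F$ that has exactly $Y(m(n,F))$ elements of $F$ below it. This never deletes $J^X(n)$. Let $F_n$ be what remains.
\end{proof}

\subsection{The partial order}

Given a tree $T$, a string $\sigma \in T$ and a set $B$, call $\rho \in T$ \emph{accessible} if $\rho \succeq \sigma$ and there is no $\nu \in B$ with $\sigma \preceq \nu \preceq \rho$. A \emph{condition} is a tuple $(\sigma, T, B, b)$ such that:
\begin{itemize}
\item $T$ is a partial tree of $h$-bounded strings whose width tends to infinity along every path, $\sigma \in T$, and $w_T(\sigma) \ge 2b$;
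\item $B$ is c.e.\ in $Y$ and $b$-closed, and $\sigma \notin B$;
\item no leaf of $T$ is accessible.
\end{itemize}
The accessible strings form a tree without leaves. Its set of paths is the \emph{class} of the condition, and we order conditions by inclusion of their classes.

Each class is nonempty, compact and $\Pi^0_1(Y)$. To see the last point, note that an $h$-bounded $f \succ \sigma$ is outside the class just in case some $\rho$ with $\sigma \preceq \rho \prec f$ either is in $B$, or is a non-leaf of $T$ none of whose successors in $T$ is an initial segment of $f$.

For the first condition, let $\sigma$ be a binary string of length $n_0$ that nowhere agrees with $J^X$. Let $T$ consist of the extensions $\rho$ of $\sigma$ with $\rho(n) < q(n)^2$ for $n_0 \le n < |\rho|$. Put $w_T(\rho) = q(|\rho|)$ and $P^i_T = \emptyset$. Let $B = \dset{\rho v}{|\rho| \ge n_0 \text{ and } v \in F_{|\rho|}}$ and $b = 1$. The set $B$ is $1$-closed, since no string $\rho$ has $q(|\rho|)$ successors in it. The class of this condition is contained in $\DNC^X_h$.

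\begin{claim}\label{clm:dense}
For each $e$, every condition has an extension such that, for every $f$ in its class, $\Phi_e^f$ is partial, or is computable, or is a computably bounded total function that computes $f$.
\end{claim}
\begin{proof}
Let $(\sigma, T, B, b)$ be a condition. By passing to a longer accessible string, we may assume that $w_T(\sigma) \ge 22\alpha(2b)$. Let $S = \Sp(T, \sigma, \Gamma_e)$, so that $w_S(\sigma) \ge 2b$.

\emph{Case 1: some leaf $\tau$ of $S$ is accessible.} The exit at $\tau$ is $2b$-bushy, so it has an accessible leaf $\rho$. Let $b' = \floor{w_T(\tau)/2}$. By Lemma~\ref{lem:exit}, $(\rho, T, \cl_{b'}(B \cup D_\rho), b')$ is an extension, and $\Phi_e^f$ is partial or computable for each $f$ in its class.

\emph{Case 2: otherwise.} By Lemma~\ref{lem:paths}, $(\sigma, S, B, b)$ is an extension, and for each $f$ in its class, $\Phi_e^f$ is total and computes $f$. By compactness, $Y$ computes a common bound for these functions $\Phi_e^f$. Since $Y$ is hyperimmune-free, they have a computable bound.
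\end{proof}

Apply Claim~\ref{clm:dense} for each $e$ in turn, and let $f$ lie in the intersection of the resulting classes. Then $f \in \DNC^X_h$, so $f$ is not computable. It is therefore hyperimmune-free and of minimal degree. A hyperimmune-free Kurtz random real is Martin-L\"of random \cite{NST}, and the even and odd halves of a Martin-L\"of random real are Turing incomparable. So $f$ computes no Kurtz random real, and Theorem~\ref{thm:kurtz} is proved.

\section{Appendix}

An oracle $X$ is \emph{strongly jump traceable} \cite{FNS} if for every order function $p$ there are uniformly c.e.\ sets $V_n$ such that, for almost all $n$, $|V_n| < p(n)$ and $V_n$ contains $J^X(n)$ if it converges.

\begin{theorem}\label{thm:sjt}
A c.e.\ set $X$ satisfies the conditions of Theorem~\ref{thm:kurtz} if and only if it is strongly jump traceable.
\end{theorem}
\begin{proof}
Suppose that $X$ is strongly jump traceable, and take sets $V_n$ as above for $p = h$. The $h$-bounded functions that extend a suitable finite string and thereafter satisfy $f(n) \notin V_n$ form a nonempty $\Pi^0_1$ subclass of $\DNC^X_h$. It has a hyperimmune-free member.

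Conversely, suppose that $X$ is c.e.\ and satisfies (1), and let $p$ be an order function. By the recursion theorem, there are computable indices $m = m(i,n)$ for which $J^X(m)$ is computed as follows. Search for the least $s$ such that $J^{X_s}(n)$ converges within $s$ steps and $X_s$ agrees with $X$ on its use. Then output the least $v$ with $\langle m, v \rangle \notin W_{i,s}$.

By \eqref{eq:slow}, there is an order function $h$ with $h(m(i,n)) \le p(n)$ whenever $i \le n$. Let $g \in \DNC^X_h$ be hyperimmune-free. As $X \le_T \emptyset'$, the class $\DNC^X_h$ is $\Pi^0_2$. The witnesses to the membership of $g$ have a computable bound, so $g$ lies in a $\Pi^0_1$ class $\mathcal{C} \subseteq \DNC^X_h$. By compactness, the set
\[ \dset{\langle m, v \rangle}{v < h(m) \text{ and no } f \in \mathcal{C} \text{ has } f(m) = v} \]
is c.e. Let it be $W_i$.

For $n \ge i$ and $m = m(i,n)$, enumerate $V_n$ as follows. At each stage $t$ at which some $\langle m, v \rangle$ enters $W_i$, put $J^{X_t}(n)$ into $V_n$ if it converges within $t$ steps. Since $\langle m, g(m) \rangle \notin W_i$, we have $|V_n| < h(m) \le p(n)$.

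If $J^X(n)$ converges, then the computation of $J^X(m)$ finds a stage $s$ and outputs some $v \le g(m) < h(m)$. No member of $\mathcal{C}$ takes the value $v$ at $m$, so $\langle m, v \rangle$ enters $W_i$ at a stage $t > s$. Because $X$ is c.e., the correct computation seen at stage $s$ is still in place at stage $t$. Hence $J^X(n) \in V_n$.
\end{proof}

\end{document}
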